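\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\z}{\mathfrak z}\newcommand{\n}{\mathfrak n}\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}\newcommand{\fa}{\mathfrak a}\newcommand{\m}{\mathfrak m}
\newcommand{\hg}{\widehat{\mathfrak g}}\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\cW}{\mathcal W}\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\bM}{\mathbf M}\newcommand{\bL}{\mathbf L}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\vac}{|0\rangle}
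\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Singular vectors and maps between Verma modules]{On singular vectors and maps between Verma modules for affine $\mathcal W$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homomorphisms between Verma modules for the affine $\cW$--algebra of any nilpotent element which is principal in a Levi subalgebra. In type $A$ this covers every nilpotent element. At a non-critical level, a non-zero homomorphism is injective and unique up to a scalar, and its existence is decided by the Bruhat order on double cosets of the integral Weyl group. This was conjectured by de Vos and van Driel, and was proved by Dhillon for principal $\cW$--algebras. We also find the socle of a Verma module, and show that each of its highest weight vectors contains a monomial of an explicit form. The results are applied to composition factors and to Whittaker functionals.
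\end{abstract}

\maketitle

\section*{Introduction}

The affine $\cW$--algebra $\cW^k(\g,f)$ is obtained by quantum Hamiltonian reduction from a simple Lie algebra $\g$, a nilpotent element $f$ and a level $k$. It is the affine vertex algebra when $f=0$, and the Virasoro algebra when $\g=\mathfrak{sl}_2$ and $f\ne0$. In these two cases highest weight theory rests on the description of the maps between Verma modules, which goes back to \cite{KK79} and \cite{FF90}. We give this description whenever $f$ is principal in a Levi subalgebra of $\g$.

An answer was proposed in 1995 by de Vos and van Driel \cite{DD96}. They conjectured that, away from the critical level, the embedding diagram of the Verma modules is the Hasse diagram of a set of double cosets in the integral Weyl group. For principal $f$ the conjecture is a theorem of Dhillon \cite{Dh21}. His proof uses Arakawa's results on the reduction functor \cite{Ar07} at negative level, and reaches positive level through a duality between derived categories of $\cW$--modules. For minimal $f$, the existence of the embeddings follows from \cite{KW04} and \cite{Ar05}. Explicit singular vectors for the reductions of $\mathfrak{sl}_3$ were obtained in \cite{FGP94}, and category $\cO$ for finite $\cW$--algebras was described in \cite{Lo08}. To our knowledge the conjecture has remained open in general.

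The arguments which work for Lie algebras are not available here. The modes of the generating fields do not span a Lie algebra, and the zero modes need not act semisimply. Already for $\cW_3$, the singular vectors of a Verma module can form Jordan blocks \cite{BMP96}. One must therefore count eigenvectors, and characters do not contain this information. We do so by computing the whole space of singular vectors as a module over the zero modes.

We prove three theorems. The first holds at every level. It identifies the maps between two Verma modules for $\cW^k(\g,f)$ with the maps between two suitable Verma modules for the affine Lie algebra. The second is the conjecture of de Vos and van Driel, together with a description of the socle. The third says that, at a non-critical level, every highest weight vector of a Verma module contains a monomial in certain distinguished modes. For the Virasoro algebra this is the lemma of Feigin and Fuchs that a singular vector of level $m$ contains $L_{-1}^m$. We have not found the general statement in the literature, even for $\cW_3$.

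The proofs use a Borel subalgebra and a ghost vacuum adapted to the Levi subalgebra. With these choices, the reduction of an induced module is computed by the method of de Boer--Tjin \cite{BT94} and Kac--Wakimoto \cite{KW04}. The same computation on the dual complex handles coinduced modules. As in \cite{Ar05,Ar07}, these two cases imply that reduction is exact. They also determine all singular vectors, and the problem is then solved by theorems of Kostant \cite{Ko78} and Soergel \cite{So90} on the Levi subalgebra.

The last section contains applications to composition factors and Whittaker functionals. We do not treat nilpotent elements which are not principal in a Levi subalgebra. For these, the commutative algebra of zero modes is replaced by a non-commutative finite $\cW$--algebra.

\section{Main Results}

In this section we define the two families of Verma modules and state the theorems which compare them.

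\subsection{}\label{notation}
The ground field is $\C$, and $\N=\{1,2,\dots\}$. Let $\g$ be a simple Lie algebra of rank $r$, with Cartan subalgebra $\h$, root system $R$, root lattice $Q$, root vectors $u_\alpha$ and normalized invariant form $(\,|\,)$. Fix $k\in\C$ and put $\kappa=k+h^\vee$, where $h^\vee$ is the dual Coxeter number. The level is critical if $\kappa=0$.

Fix a Levi subalgebra $\fl\supset\h$, with center $\z$, roots $R_\fl$ and simple roots $\Pi_\fl$. Let $x\in\h\cap[\fl,\fl]$ satisfy $\alpha(x)=1$ for $\alpha\in\Pi_\fl$, and let $f=\sum_{\alpha\in\Pi_\fl}u_{-\alpha}$. Then $f$ is principal in $\fl$. The eigenspaces $\g_j$, $j\in\frac12\Z$, of $x$ form the Dynkin grading of $f$, and the centralizer $\g^f$ lies in $\g_{\le0}$. Set
$$\n=\fl\cap\g_{>0},\qquad \n^{\rm op}=\fl\cap\g_{<0},\qquad \fb=\h\oplus\n^{\rm op}.$$
An element of $\g$ is called homogeneous if it is an eigenvector for $x$ and $\z$.

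\subsection{The algebra $\cW$ and its Verma modules}\label{wverma}
Let $\cW=\cW^k(\g,f)$. By \cite[Theorem 4.1]{KW04} it is freely generated by fields $J^a(z)=\sum_{n\in\Z}J^a_nz^{-n-1}$, where $a$ runs over a homogeneous basis $B$ of $\g^f$. If $a\in\g_{-j}$ then $J^a$ has conformal weight $1+j$.

Fix $p\in\z$ such that $\alpha(p)\in\Q$ for all $\alpha\in R$ and $\alpha(x+p)\notin\Z$ for $\alpha\notin R_\fl$. For $a\in\g_j$ of $\z$--weight $\nu$ put
\begin{equation}\label{degree}
\deg(at^n)=n+j+\nu(p),
\end{equation}
and give $J^a_n$ the degree of $at^n$. Exactly $r$ of the modes $J^a_n$ have degree zero, one for each $a\in B\cap\fl$. A small $p$ gives the usual triangular decomposition, in which modes are ordered first by conformal weight and then by $\z$--weight. Our results hold for every $p$.

A vector in a $\cW$--module $N$ is \emph{singular} if it is killed by all $J^a_n$ of positive degree. These vectors form a subspace $\Sing N$. A \emph{highest weight vector} is a non-zero singular vector which is an eigenvector for the $r$ modes of degree zero, and its weight is the list of eigenvalues. Fix a total order on the modes. A module generated by a highest weight vector $v$ is a \emph{Verma module} if the ordered monomials in the modes of negative degree, applied to $v$, form a basis.

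\subsection{Verma modules for $\hg$}\label{param}
Formula \eqref{degree} grades the affine Lie algebra $\hg=\g[t,t^{-1}]\oplus\C K$. Write $\hg=\fu_-\oplus\hg_0\oplus\fu_+$ according to the sign of the degree. We identify $\hg_0$ with $\fl\oplus\C K$ through the embedding
$$u_\alpha\mapsto u_\alpha t^{-\alpha(x)}\quad(\alpha\in R_\fl),\qquad h\mapsto h-(x|h)K\quad(h\in\h),$$
and we put
$$\hn_-=\fu_-\oplus\n,\qquad \hn_+=\fu_+\oplus\n^{\rm op}.$$
The roots of $\hn_+$ are the $\alpha+n\delta$ with $n+\alpha((1-\epsilon)x+p)>0$ for small $\epsilon>0$. They form a positive system which is conjugate to the standard one under the affine Weyl group, and positivity will always refer to it. Let $\beta_i$, $i\in I$, be the simple roots, and let $f_i$ be a root vector for $-\beta_i$. Write $I=I_0\sqcup I_1$, where $I_0$ indexes the simple roots of degree zero. These are the $\delta-\alpha$ with $\alpha\in\Pi_\fl$.

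Let $\rho\in(\h\oplus\C K)^*$ take the value $1$ on each simple coroot. For $\lambda\in\h^*$ let $M(\lambda)$ be the Verma module of level $k$ whose generator $v_\lambda$ is killed by $\hn_+$ and has $\h$--weight $\lambda-\rho|_\h$. For a real root $\beta=\alpha+n\delta$ set
$$\langle\lambda,\beta^\vee\rangle=\frac{2((\lambda|\alpha)+n\kappa)}{(\alpha|\alpha)},\qquad s_\beta\lambda=\lambda-\langle\lambda,\beta^\vee\rangle\alpha.$$
This defines an action of the affine Weyl group on $\h^*$. Let $W_0$ be the finite subgroup generated by the $s_{\beta_i}$, $i\in I_0$. Say that $\lambda$ is \emph{$\fl$--antidominant} if $\langle\lambda,\beta^\vee\rangle\notin\N$ for all positive roots $\beta$ of degree zero.

In Section \ref{functor} we define the reduction functor $H$. Put $\bM(\lambda)=H(M(\lambda))$. The following is proved in Section \ref{parampf}.

\begin{prop}
The module $\bM(\lambda)$ is a Verma module for $\cW$, and it maps onto every highest weight module of the same weight. Every highest weight occurs in this way. The modules $\bM(\lambda)$ and $\bM(\mu)$ have the same highest weight if and only if $\mu\in W_0\lambda$.
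\end{prop}

\subsection{Comparison of the two families}
If the set $W_0\mu\cap(\lambda+Q)$ is non-empty, then it contains exactly one $\fl$--antidominant element (see Section \ref{finite}). Hence the next theorem covers all pairs of Verma modules.

\begin{thm}\label{compare}
Let $k\in\C$ and $\lambda,\mu\in\h^*$.
\begin{enumerate}
\item[(i)] If $W_0\mu\cap(\lambda+Q)$ is empty, then $\Hom_\cW(\bM(\mu),\bM(\lambda))=0$.
\item[(ii)] If $\mu\in\lambda+Q$ is $\fl$--antidominant, then $H$ induces an isomorphism
$$\Hom_{\hg}(M(\mu),M(\lambda))\cong\Hom_\cW(\bM(\mu),\bM(\lambda)).$$
\item[(iii)] Every non-zero map $\bM(\mu)\to\bM(\lambda)$ is injective.
\end{enumerate}
\end{thm}

\subsection{The embedding diagram and the socle}
Assume that $\kappa\ne0$. The integral Weyl group $W(\lambda)$ is the Coxeter group generated by the $s_\beta$ with $\langle\lambda,\beta^\vee\rangle\in\Z$. Call $\lambda$ dominant (resp.\ antidominant) if $\langle\lambda,\beta^\vee\rangle\notin-\N$ (resp.\ $\notin\N$) for all positive real roots $\beta$. Each orbit $W(\lambda)\lambda$ contains a weight of at least one of these two kinds \cite{KT00}.

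For such a weight $\lambda$, its stabilizer $W^\circ(\lambda)$ in $W(\lambda)$ and the group $W_0(\lambda)=W_0\cap W(\lambda)$ are finite standard parabolic subgroups of $W(\lambda)$. Thus
$$D(\lambda)=W_0(\lambda)\backslash W(\lambda)/W^\circ(\lambda)$$
carries a Bruhat order. For $w\in D(\lambda)$ write $\bM_w=\bM(w\lambda)$.

\begin{thm}\label{embed}
Let $\kappa\ne0$, let $\lambda$ be dominant or antidominant, and let $y,w\in D(\lambda)$.
\begin{enumerate}
\item[(i)] The modules $\bM_w$, $w\in D(\lambda)$, have distinct highest weights. Any Verma module with a non-zero map to one of them is isomorphic to one of them.
\item[(ii)] We have $\dim\Hom_\cW(\bM_y,\bM_w)\le1$. For dominant $\lambda$, equality holds if and only if $y\ge w$. For antidominant $\lambda$, equality holds if and only if $y\le w$.
\item[(iii)] If $\lambda$ is antidominant, then the socle of $\bM_w$ is the simple module $\bM(\lambda)$. If $W(\lambda)\lambda$ contains no antidominant weight, then the socle of $\bM_w$ is zero.
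\end{enumerate}
\end{thm}

\subsection{The leading monomial}\label{simplemodes}
Let $i\in I_1$ and write $f_i=a_it^{n_i}$. Since $f_i$ commutes with the root vectors of the $\beta_j$, $j\in I_0$, we have $a_i\in\g^f$. The $a_i$ are root vectors for distinct roots of $\g$, and we choose $B$ to contain them. Put
$$F_i=J^{a_i}_{n_i},\qquad i\in I_1.$$
The linear map which sends an affine root to the pair ($\z$--weight, degree) has kernel spanned by the $\beta_j$, $j\in I_0$. So the pairs attached to the $F_i$ are linearly independent. In particular, there is at most one ordered monomial in the $F_i$ of a given $\z$--weight and degree.

\begin{thm}\label{leading}
Let $\kappa\neq0$, and let $v$ be the generator of $\bM(\lambda)$. When a highest weight vector of $\bM(\lambda)$ is written in the basis of ordered monomials, exactly one vector of the form $\prod_{i\in I_1}F_i^{m_i}v$ occurs with a non-zero coefficient.
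\end{thm}

\noindent{\bf Examples.} Here modes are indexed by conformal weight, as in the physics literature.
\begin{itemize}
\item Let $\fl=\g=\mathfrak{sl}_N$, so that $\cW$ is the $\cW_N$--algebra. The only $F_i$ is the mode $W^{(N)}_{-1}$ of the generator of spin $N$. A highest weight vector of level $m$ contains $(W^{(N)}_{-1})^mv$.
\item Let $\g=\mathfrak{sl}_3$, let $f$ be minimal and let $p$ be small. Then $\cW$ is the Bershadsky--Polyakov algebra, and every highest weight vector contains some $(G^+_{-1/2})^{m_1}(G^-_{-1/2})^{m_2}v$.
\item If $\fl=\g$ and $\kappa=0$, then $\cW$ is commutative and every non-zero vector of $\bM(\lambda)$ is a highest weight vector. So Theorems \ref{embed} and \ref{leading} need the hypothesis on $\kappa$.
\end{itemize}

\subsection{Two applications}\label{apps}
For $\kappa\ne0$, let $L(\lambda)$ and $\bL(\lambda)$ be the simple quotients of $M(\lambda)$ and $\bM(\lambda)$. A \emph{Whittaker functional} on a $\cW$--module is a linear form $\ell$ such that $\ell\circ F_i=\ell$ for $i\in I_1$, and $\ell\circ J^a_n=0$ for all other modes of negative degree.

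\begin{prop}
Let $\kappa\ne0$.
\begin{enumerate}
\item[(i)] If $\mu\in\lambda+Q$ is $\fl$--antidominant, then $[\bM(\lambda):\bL(\mu)]=[M(\lambda):L(\mu)]$. For arbitrary $\mu$, the module $\bL(\mu)$ is a subquotient of $\bM(\lambda)$ if and only if $\bM(\mu)$ embeds in $\bM(\lambda)$.
\item[(ii)] A highest weight module for $\cW$ has a non-zero Whittaker functional if and only if it is a Verma module.
\end{enumerate}
\end{prop}

The equality in (i) was also predicted in \cite{DD96}. For minimal and principal $f$ it is due to Arakawa \cite{Ar05,Ar07}.

\section{The functor $H$ and singular vectors}\label{reduction}

The level is arbitrary in this section and the next.

\subsection{}\label{brst}
We recall the BRST complex of \cite{KRW03} and \cite[Sections 1, 2 and 4]{KW04}. Let $S=\{\alpha\in R:\alpha(x)>0\}$, and write $[u_\alpha,u_\beta]=\sum_\gamma c_{\alpha\beta}^\gamma u_\gamma$ for $\alpha,\beta\in S$. The vertex superalgebra $\mathsf C$ is generated by the currents $u\in\g$ of level $k$ and by the ghosts. The ghosts are odd fields $\varphi_\alpha,\varphi^\alpha$ for $\alpha\in S$ and even fields $\Phi_\alpha$ for $\alpha(x)=\frac12$. We put $\Phi_\alpha=0$ for other $\alpha$, and write $A(z)=\sum A_nz^{-n-1}$ for any field. The non-zero brackets involving ghosts are
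$$[\varphi_{\alpha,m},\varphi^\alpha_n]=\delta_{m+n,-1},\qquad[\Phi_{\alpha,m},\Phi_{\beta,n}]=\delta_{m+n,-1}(f|[u_\alpha,u_\beta]).$$

The algebra $\mathsf C$ is graded by $\z$--weight and by conformal weight $\Delta$. The fields $\varphi_\alpha,\varphi^\alpha,\Phi_\alpha$ have $\z$--weights $\alpha,-\alpha,\alpha$, and
$$\Delta(u)=1-j\ \ (u\in\g_j),\qquad\Delta(\varphi_\alpha)=1-\alpha(x),\qquad\Delta(\varphi^\alpha)=\alpha(x),\qquad\Delta(\Phi_\alpha)=\tfrac12.$$
For a homogeneous field $A$ of $\z$--weight $\nu$, put $\deg A_n=n+1-\Delta(A)+\nu(p)$. This extends \eqref{degree}. The differential $d$ is the residue of
\begin{equation}\label{diff}
\sum_{\alpha\in S}\bigl(u_\alpha+(f|u_\alpha)+\Phi_\alpha\bigr)\varphi^\alpha-\frac12\sum_{\alpha,\beta,\gamma\in S}c_{\alpha\beta}^\gamma\,\varphi_\gamma\varphi^\alpha\varphi^\beta .
\end{equation}
It has degree zero, and the factors of each term supercommute. We give $\varphi^\alpha$ and $\varphi_\alpha$ the cohomological degrees $1$ and $-1$. By definition $\cW=H^0(\mathsf C,d)$.

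For $u\in\g$ let $\hat u$ be the field $J^{(u)}$ of \cite[(2.4)]{KW04}. It is the sum of $u$ and a linear combination of the fields $:\!\varphi_\alpha\varphi^\beta\!:$. We use the following three facts from \cite[Section 4]{KW04}.
\begin{enumerate}
\item[(a)] The modes of $\varphi_\alpha$ and of $d\varphi_\alpha=\hat u_\alpha+(f|u_\alpha)+\Phi_\alpha$, $\alpha\in S$, span a Lie superalgebra $\fa^+$.
\item[(b)] Let $E$ be the span of the fields $\hat u$ with $u\in\g_{\le0}$, $\Phi_\alpha$ and $\varphi^\alpha$. Their modes, together with $1$, span a Lie superalgebra $\fa^-$. For $A\in E$, the field $dA$ is the sum of an element $d_1A\in E$, a derivative of an element of $E$, and normally ordered products of two elements of $E$. Here
$$d_1\hat u=\sum_\beta([f,u]|u_\beta)\varphi^\beta,\qquad d_1\Phi_\alpha=\sum_\beta(f|[u_\beta,u_\alpha])\varphi^\beta,\qquad d_1\varphi^\alpha=0.$$
\item[(c)] The generator $J^a$ is represented by a closed field with the same weights as $a$. The difference $J^a-\hat a$ is a combination of normally ordered products of the $\hat u$ with $u\in\g_{\le0}$, the $\Phi_\alpha$, and their derivatives. Each product has at least two factors or contains a derivative.
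\end{enumerate}
The map $\operatorname{ad}f:\g_{\le1/2}\to\g_{<0}$ is surjective with kernel $\g^f$. Hence the cohomology of $(E,d_1)$ has basis $\{\hat a:a\in B\}$.

\subsection{}\label{functor}
Let $\Gamma\subset\Q$ be the cyclic group generated by all degrees. By a graded module we mean a $\hg$--module $V=\bigoplus_{c\in\Gamma}V_c$ of level $k$, with $V_c=0$ for $c\ll0$, such that an element of degree $s$ maps $V_c$ to $V_{c-s}$. We call $c$ the \emph{energy}.

Let $\mathsf F$ be the Fock module of the ghosts whose vacuum $\vac$ is killed by all modes of positive degree and by the modes of the $\varphi^\alpha$ of degree zero. The remaining ghost modes supercommute and generate $\mathsf F$ freely; we call them creation modes. By the choice of $p$, only the $\varphi_\alpha,\varphi^\alpha$ with $\alpha\in R_\fl$ have modes of degree zero. So $\mathsf F$ has finite-dimensional pieces $\mathsf F_c$, $c\ge0$, and $\mathsf F_0=\bigwedge\n$.

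For a graded module $V$, the space $C(V)=V\otimes\mathsf F$ is a $\mathsf C$--module. Its cohomology groups $H^i(V)$ are graded $\cW$--modules, and we put $H=H^0$. On a piece of $C(V)$ of fixed energy, a mode of a normally ordered product is a finite sum of products of modes of its factors.

Let $\chi$ be the character $(f|\cdot)$ of $\n$. For an $\fl$--module $Y$, let $C_0(Y)=Y\otimes\bigwedge\n$ be the standard complex computing $H_\bullet(\n,Y\otimes\C_\chi)$, placed in non-positive cohomological degrees. Its cohomology in degree zero is
$$\Wh(Y)=Y/\operatorname{span}\{(u+\chi(u))y:u\in\n,\ y\in Y\}.$$
Let $V^+$ be the $\fl$--module of $\fu_+$--invariants of $V$. Each product of modes in $d$ either consists of modes of degree zero or contains a mode of positive degree. In the second case it kills $V^+\otimes\mathsf F_0$. Hence $V^+\otimes\mathsf F_0$ is a subcomplex of $C(V)$, equal to $C_0(V^+)$. The $\mathsf C$--submodule generated by $V_c^+\otimes\mathsf F_0$ has no energy below $c$. We therefore obtain a natural map
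$$\iota_V:\Wh(V^+)\to\Sing H(V),\qquad y\mapsto[\,y\otimes\vac\,].$$

\subsection{}\label{filtration}
The following observation will be used twice. Let $A^1,\dots,A^l$ be homogeneous fields whose modes, together with $1$, span a Lie superalgebra $\fa$. Suppose we are given numbers $w(A^i)>0$ such that $[A^i_m,A^j_n]$ involves only $1$ and modes of fields $A^s$ with $w(A^s)<w(A^i)+w(A^j)$. Let $N\subset C(V)$ be an $\fa$--submodule which is freely generated over $U(\fa_{<0})$ by a subspace $N_0$. Assume that $N_0$ is stable under $\fa_0$ and killed by $\fa_{>0}$. Filter $N$ by the total weight $w$ of the monomials in $\fa_{<0}$.

\begin{lem}
We have $\gr N=S(\fa_{<0})\otimes N_0$. A mode of a normally ordered product of derivatives of $A^{i_1},\dots,A^{i_s}$ raises the filtration by at most $w(A^{i_1})+\cdots+w(A^{i_s})$.
\end{lem}

\begin{proof}
The first statement is the PBW theorem. By commuting a mode of $A^i$ through a monomial, we see that it raises the filtration by at most $w(A^i)$. The second statement follows, since on each vector the given mode is a finite sum of products of modes.
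\end{proof}

\subsection{Induced modules}\label{induced}
Let $Y$ be an $\fl$--module, placed in energy zero, on which $K$ acts by $k$ and $\fu_+$ acts by zero. Put $\Ind Y=U(\hg)\otimes_{U(\hg_0\oplus\fu_+)}Y$. Let $P_-$ (resp.\ $P_+$) be the vector space with basis the ordered monomials in the $J^a_n$ of negative (resp.\ positive) degree.

\begin{prop}
The action map $P_-\otimes H^i(C_0(Y))\to H^i(\Ind Y)$ is bijective for all $i$.
\end{prop}

\begin{proof}
Apply Lemma \ref{filtration} to $C(\Ind Y)$ with $N_0=C_0(Y)$, giving the currents weight $3$ and the ghosts weight $1$. In negative degree, the modes of $\hat u$ and $d\varphi_\alpha$ have the same symbols as those of $u$ and $u_\alpha$. Hence the action map
\begin{equation}\label{factor}
U(\fa^+_{<0})\otimes U(\fa^-_{<0})\otimes C_0(Y)\to C(\Ind Y)
\end{equation}
is bijective.

The subspace $N=U(\fa^-_{<0})C_0(Y)$ is stable under $\fa^-$. Since $[d,A_n]=(dA)_n$, it is also stable under $d$, by (b). By (a), the derivation $[d,\cdot\,]$ makes $\fa^+_{<0}$ an acyclic complex. Symmetrization identifies the complex $U(\fa^+_{<0})$ with $S(\fa^+_{<0})$, whose cohomology is $\C$. The K\"unneth formula and \eqref{factor} now show that $N\hookrightarrow C(\Ind Y)$ is a quasi-isomorphism.

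Next apply Lemma \ref{filtration} to $\fa^-$ and $N$, with $w(A)=\Delta(A)-\frac14$ for homogeneous $A\in E$. These weights are positive because $\Delta(A)\ge\frac12$. The condition on brackets holds because $[A_m,A'_n]$ involves only fields of conformal weight at most $\Delta(A)+\Delta(A')-1$.

A product of conformal weight $\Delta$ with $l$ factors and $s$ derivatives has total weight $\Delta-s-\frac l4$. This is less than $\Delta-\frac14$ if $l\ge2$ or $s\ge1$. By (b), it follows that $d$ preserves the filtration, and that
$$\gr N=(S(\fa^-_{<0}),d_1)\otimes C_0(Y)$$
as a complex. By (c), a mode $J^a_n$ of negative degree acts on $\gr N$ as multiplication by $\hat a_n$.

The map $A_n\mapsto(d_1A)_n$ preserves degrees. So the cohomology of $(S(\fa^-_{<0}),d_1)$ is the polynomial ring in the $\hat a_n$ of negative degree, $a\in B$. Thus $P_-\otimes C_0(Y)\to N$ is a filtered chain map whose associated graded map is a quasi-isomorphism. The filtrations are finite in each energy, and the proposition follows.
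\end{proof}

\subsection{Coinduced modules}\label{coinduced}
Now let $\fu_-$ act on $Y$ by zero, and let $\Coind Y$ be the graded module coinduced from $\hg_0\oplus\fu_-$. Its piece of energy $c$ is $\Hom_\C(U(\fu_+)_c,Y)$, and $(\Coind Y)^+=Y$.

\begin{prop}
If $H^i(C_0(Y))=0$ then $H^i(\Coind Y)=0$. Moreover, $\iota_{\Coind Y}$ is bijective.
\end{prop}

\begin{proof}
Write $^*$ for the graded dual, on which all modes act from the right. The spaces $U(\fu_+)_c$ are finite-dimensional, so $(\Coind Y)^*=Y^*\otimes U(\fu_+)$. The bracket pairs the ghost modes of positive and negative degree non-degenerately, so $\mathsf F^*$ is freely generated from $\mathsf F_0^*$ by the ghost modes of positive degree. Hence $C(\Coind Y)^*$ is freely generated from $C_0(Y)^*$ by the modes of positive degree of the currents and ghosts. The subcomplex $C_0(Y)^*$ is stable under the modes of degree zero and is killed by those of negative degree.

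This is the situation of Proposition \ref{induced}, with left and right interchanged and with the sign of the degree reversed. Apart from the properties just listed, its proof uses only (a)--(c) and the finite expansion of modes in each energy. These do not involve the sign of the degree, and they hold for the transposed operators. The same proof therefore shows that
$$H^i(C_0(Y))^*\otimes P_+\to H^i(\Coind Y)^*,\qquad\xi\otimes X\mapsto\xi\circ X,$$
is bijective. This gives the first assertion.

It also shows that a linear form on a piece of positive energy is a sum of forms $\xi\circ X$, where each $X$ is a non-empty monomial. Such forms vanish on singular vectors. So $\Sing H(\Coind Y)$ is the piece of energy zero, which is $\Wh(Y)$.
\end{proof}

\subsection{}\label{exact}
Let $\cO$ be the BGG category of $\fl$ for the Borel subalgebra $\fb$. Its Verma modules are free over $U(\n)$. The character $\chi$ is non-degenerate, and Kostant's theorem (\cite[Section 4]{Ko78}, see also \cite[Section 2]{Ar07}) says that
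\begin{equation}\label{kostant}
H_i(\n,Y\otimes\C_\chi)=0\qquad\text{for }Y\in\cO,\ i>0.
\end{equation}
In particular $\Wh$ is exact on $\cO$. Let $\cC$ be the abelian category of graded $\hg$--modules $V$ with $V_c\in\cO$ for all $c$. It contains the modules $M(\lambda)$.

\begin{prop}
Let $V\in\cC$. Then $H^i(V)=0$ for $i\ne0$, so that $H$ is exact on $\cC$. Moreover,
$$\iota_V:\Wh(V^+)\to\Sing H(V)$$
is bijective.
\end{prop}

\begin{proof}
Restrict $V$ to $\hg_0\oplus\fu_+$ and induce, to get a module $\Ind V$. Restrict it to $\hg_0\oplus\fu_-$ and coinduce, to get $\Coind V$. Both belong to $\cC$, and there are exact sequences
$$0\to V'\to\Ind V\to V\to0,\qquad0\to V\to\Coind V\to V''\to0.$$
The modules $\Ind V$ and $\Coind V$ are filtered by the submodules $\Ind V_{\le c}$ and $\Coind V_{\ge c}$. These filtrations are finite in each energy, and their quotients are the shifted modules $\Ind V_c$ and $\Coind V_c$. By \eqref{kostant} and Propositions \ref{induced} and \ref{coinduced}, the cohomology of $\Ind V$ and $\Coind V$ is concentrated in degree zero. Hence
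$$H^i(V)\cong H^{i+1}(V')\quad(i>0),\qquad H^i(V)\cong H^{i-1}(V'')\quad(i<0).$$
The lowest energies of $V'$ and $V''$ are strictly greater than that of $V$. Since $\Gamma$ is discrete, iteration shows that $H^i(V)$ vanishes in any given energy when $i\ne0$.

Both $V\mapsto\Wh(V^+)$ and $V\mapsto\Sing H(V)$ are now left exact. The first functor is exact along the filtration of $\Coind V$, because $(\Coind V_{\ge c})^+=V_{\ge c}$. The map $\iota$ is bijective on the quotients of that filtration by Proposition \ref{coinduced}. A diagram chase in each energy shows that $\iota_{\Coind V}$ is bijective. The same is true for $V''$. We conclude by applying both functors to the exact sequence $0\to V\to\Coind V\to\Coind V''$.
\end{proof}

\section{The zero modes and the Proof of Theorem \ref{compare}}

\subsection{}\label{zero}
Let $Z$ be the center of $U(\fl)$. The right $\fl$--module $\Wh(U(\fl))$ is identified with $U(\fb)$ by the PBW theorem. Filter $U(\fb)$ by giving $\fb\cap\g_{-j}$ the weight $1+j$. We need two results of Kostant \cite[Section 2]{Ko78}. First, multiplication identifies $Z$ with the endomorphism algebra of $\Wh(U(\fl))$. Second, the resulting injection $Z\to U(\fb)$ is an algebra map, and the associated graded algebra of its image is a polynomial ring on $r$ homogeneous elements of $S(\fb)$.

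\begin{lem}
There are free generators $z_a$, $a\in B\cap\fl$, of the polynomial ring $Z$ with the following property. For every $V\in\cC$, the map $\iota_V$ intertwines $z_a$ with the mode of $J^a$ of degree zero.
\end{lem}

\begin{proof}
Let $Y$ be any $\fl$--module, and consider $Y\otimes\vac\subset C(\Ind Y)$. A mode of degree zero of $:\!\varphi_\alpha\varphi^\beta\!:$ multiplies $\vac$ by a scalar. So for homogeneous $b\in\fb$, the mode of $\hat b$ of degree zero acts on $Y\otimes\vac$ as $b$ plus a constant.

Let $a\in B\cap\fl$. Expand the mode of $J^a$ of degree zero by (c), and move the modes of positive degree to the right. Only products of modes of degree zero act non-trivially on $Y\otimes\vac$, and these are modes of fields $\hat b$ with $b\in\fb$. Thus our mode acts by an element $\tilde z_a\in U(\fb)$ which does not depend on $Y$. Derivatives, commutators and constants all lower the total conformal weight of the factors. Hence the symbol of $\tilde z_a$ in $S(\fb)$ is $a$ plus products of at least two elements of $\fb$.

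Take $Y=U(\fl)$. Our mode induces an endomorphism of the right module $\Wh(U(\fl))$. So it is multiplication by some $z_a\in Z$, whose image in $U(\fb)$ is $\tilde z_a$. By naturality it acts as $z_a$ on $\Wh(Y)$ for all $Y$. The maps $\Ind V_c^+\to V$ then give the statement about $\iota_V$.

The $r$ symbols of the $\tilde z_a$ lie in Kostant's polynomial ring and have linearly independent linear terms. They are therefore independent modulo the square of its augmentation ideal, and so they generate it. Hence the $r$ elements $z_a$ generate $Z$.
\end{proof}

\subsection{Proof of Proposition \ref{param}}\label{parampf}
We have $M(\lambda)=\Ind M_\fl(\lambda)$, where $M_\fl(\lambda)=U(\n)v_\lambda$ is a Verma module in $\cO$. The space $\Wh(M_\fl(\lambda))$ is one-dimensional, and $Z$ acts on it by the central character $\omega_\lambda$ of $M_\fl(\lambda)$. By Proposition \ref{induced} and Lemma \ref{zero}, $\bM(\lambda)$ is a Verma module of weight $(\omega_\lambda(z_a))_a$. By Harish-Chandra's theorem every character of $Z$ is some $\omega_\lambda$, and $\omega_\lambda=\omega_\mu$ exactly when $\mu\in W_0\lambda$.

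It remains to prove the universal property. Filter a highest weight module by the total conformal weight of the generators $J^a$ occurring in a product of modes. On each vector, $[J^a_m,J^b_n]$ is a finite sum of products of total weight less than $\Delta(J^a)+\Delta(J^b)$. So the modes commute on the associated graded space, and the ordered monomials of negative degree span the module.

Now let $v$ generate $\bM(\lambda)$, and let $v'\in N$ be a highest weight vector of the same weight. The submodule of $\bM(\lambda)\oplus N$ generated by $(v,v')$ is spanned by ordered monomials. It therefore projects isomorphically onto $\bM(\lambda)$, and is the graph of a homomorphism sending $v$ to $v'$.\qed

\subsection{}\label{finite}
The blocks of $\cO$ correspond to the sets $W_0\mu\cap(\mu+\Z R_\fl)$. Each such set is an orbit of the integral Weyl group of $\fl$ and contains exactly one $\fl$--antidominant weight. The Verma module of that weight is the only simple Verma module of the block, and it is contained in all the others (see \cite[Chapters 3 and 4]{Hu08}). Since $\fl$ is a Levi subalgebra, $Q\cap\C R_\fl=\Z R_\fl$. So $W_0\mu\cap(\lambda+Q)$ is either empty or one of these sets.

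Fix a character $\omega$ of $Z$, with kernel $\m$. For a $Z$--module $X$ let $X^\m$ be the subspace killed by $\m$.

\begin{lem}
Let $Y\in\cO$ be torsion free over $U(\n)$. Evaluation on highest weight vectors gives an isomorphism
$$\bigoplus_\mu\Hom_\fl(M_\fl(\mu),Y)\cong\Wh(Y)^\m,$$
where $\mu$ runs over the $\fl$--antidominant weights with $\omega_\mu=\omega$.
\end{lem}

\begin{proof}
We may assume that $Y$ lies in one block, with simple Verma module $L=M_\fl(\mu)$, and that $\omega_\mu=\omega$. Let $P$ be the projective cover of $L$. The functor $\Wh$ is exact and takes Verma modules to lines, so it kills every simple module of the block other than $L$. Choose $\xi\in\Wh(P)$ which maps to the class of the generator of $L$. Then
$$\Hom_\fl(P,Y)\to\Wh(Y),\qquad\phi\mapsto\Wh(\phi)\xi,$$
is a $Z$--linear morphism of exact functors which is bijective on simple modules. Hence it is an isomorphism, as was observed by Backelin \cite{Ba97}. It identifies $\Wh(Y)^\m$ with $\Hom_\fl(P/\m P,Y)$.

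By Soergel's Endomorphismensatz \cite{So90}, the map $Z\to\End_\fl P$ is surjective. Therefore
$$[P/\m P:L]=\dim\bigl(\End_\fl P/\m\End_\fl P\bigr)=1.$$
The image of a non-zero map $P/\m P\to Y$ thus contains $L$ exactly once, as its head. On the other hand, a simple submodule of $Y$ is torsion free over $U(\n)$. It is therefore a Verma module, and so it is isomorphic to $L$. It follows that the image is simple, and $\Hom_\fl(P/\m P,Y)=\Hom_\fl(L,Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{compare}}
Let $\m=\ker\omega_\mu$. The module $M(\lambda)$ is free over $U(\n)$, so Lemma \ref{finite} applies to each graded piece of $M(\lambda)^+$. By Propositions \ref{param} and \ref{exact} and Lemmas \ref{zero} and \ref{finite},
\begin{align*}
\Hom_\cW(\bM(\mu),\bM(\lambda))&\cong\Wh(M(\lambda)^+)^\m\\
&\cong\bigoplus_{\mu'}\Hom_\fl(M_\fl(\mu'),M(\lambda)^+)\cong\bigoplus_{\mu'}\Hom_{\hg}(M(\mu'),M(\lambda)),
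\end{align*}
where $\mu'$ runs over the $\fl$--antidominant elements of $W_0\mu$. A summand vanishes unless $\mu'\in\lambda+Q$, and at most one $\mu'$ has this property.

Any map $\phi:M(\mu')\to M(\lambda)$ is a finite sum of maps $\phi_c$ which raise the energy by $c$. It corresponds to the highest weight vector $[\phi(v_{\mu'})\otimes\vac]$, that is, to the map $H(\phi)=\sum_cH(\phi_c)$. This proves (i) and (ii).

A non-zero $\phi_c$ is injective because $U(\hn_-)$ is a domain. Then $H(\phi_c)$ is injective by Proposition \ref{exact}. Taking the least $c$ with $\phi_c\neq 0$, we see that $H(\phi)$ is injective. This proves (iii).\qed

\section{Proof of Theorem \ref{embed}}

From now on $\kappa\ne0$.

\subsection{}\label{affine}
We use the following known facts about $\hg$. The Sugawara construction supplies the derivation, so it does not matter that we have omitted it.

\begin{prop}
\begin{enumerate}
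\item[(i)] For $\lambda,\mu\in\h^*$, each of the conditions $\Hom_{\hg}(M(\mu),M(\lambda))\ne0$ and $[M(\lambda):L(\mu)]\ne0$ is equivalent to the existence of a chain $\lambda=\lambda_0,\lambda_1,\dots,\lambda_s=\mu$, $s\ge 0$, in which $\lambda_j=s_{\gamma_j}\lambda_{j-1}$ for positive real roots $\gamma_j$ with $\langle\lambda_{j-1},\gamma_j^\vee\rangle\in\N$.
\item[(ii)] Let $\lambda$ be dominant (resp.\ antidominant) and $y,w\in W(\lambda)$. There is such a chain from $w\lambda$ to $y\lambda$ if and only if $yW^\circ(\lambda)\ge wW^\circ(\lambda)$ (resp.\ $yW^\circ(\lambda)\le wW^\circ(\lambda)$).
\item[(iii)] For all $\lambda,\mu\in\h^*$ we have $\dim\Hom_{\hg}(M(\mu),M(\lambda))\le1$.
\end{enumerate}
\end{prop}

Part (i) is the theorem of \cite{KK79}, in the form of \cite[Theorem 2.5.1]{KT98}. Part (ii) is its usual reformulation; see \cite{KT00}. For (iii), see \cite[Section 2.5]{KT98} when $\kappa\notin\Q_{<0}$. The remaining levels follow from the contravariant equivalence of \cite{So98}, which exchanges the Verma modules for $\kappa$ and $-\kappa$; see also \cite[Section 2.3]{DD96}.

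\subsection{Proof of parts (i) and (ii)}
The weights in $W(\lambda)\lambda$ are congruent modulo $Q$ and have the same integral roots. By Section \ref{finite}, two of them are conjugate under $W_0$ if and only if they are conjugate under $W_0(\lambda)$. So the $\bM_w$ have distinct highest weights. If $\bM(\mu)$ has a non-zero map to $\bM_w$, then $W_0\mu$ meets $W(\lambda)\lambda$ by Theorem \ref{compare} and Proposition \ref{affine}(i). This proves (i).

Suppose that $\lambda$ is dominant. Let $\dot y$ be the longest element of the double coset $y$, and let $\dot w$ be any element of $w$. For a positive integral root $\beta$ of degree zero we have $s_\beta\dot y<\dot y$. Thus $\dot y^{-1}\beta$ is negative and $\langle\dot y\lambda,\beta^\vee\rangle\le0$. Hence $\dot y\lambda$ is $\fl$--antidominant, and Theorem \ref{compare} gives
$$\Hom_\cW(\bM_y,\bM_w)\cong\Hom_{\hg}(M(\dot y\lambda),M(\dot w\lambda)).$$
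By Proposition \ref{affine}, this space has dimension at most one, and it is non-zero exactly when $\dot wW^\circ(\lambda)\le\dot yW^\circ(\lambda)$. Since $\dot y$ is longest in its double coset, this is equivalent to $\dot w\le\dot y$, and so to $w\le y$.

If $\lambda$ is antidominant, take for $\dot y$ the shortest element of $y$. Then $\dot y^{-1}\beta$ is positive for $\beta$ as above, and $\dot y\lambda$ is again $\fl$--antidominant. The same argument gives the condition $\dot y\le\dot w$, which is equivalent to $y\le w$.\qed

\subsection{}\label{sub}
The last part needs one more observation.

\begin{lem}
Let $V\in\cC$. Every non-zero $\cW$--submodule $N$ of $H(V)$ contains a highest weight vector.
\end{lem}

\begin{proof}
Choose a non-zero vector of $N$ for which the largest energy of a component is as small as possible. This vector is singular. By Proposition \ref{exact} and Lemma \ref{zero}, the modes of degree zero act on $\Sing H(V)$ through $Z$, and this action is locally finite. So they have a common eigenvector in $N\cap\Sing H(V)$.
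\end{proof}

\subsection{Proof of part (iii)}
By Lemma \ref{sub}, Theorem \ref{compare}(iii) and part (i), every non-zero submodule of $\bM_w$ contains some $\bM_y$. In particular every simple submodule is a Verma module. By part (ii), $\bM_y$ is simple if and only if no $\bM_{y'}$ with $y'\ne y$ maps non-trivially to it.

If $\lambda$ is antidominant, this holds only for the double coset of the identity. The corresponding module $\bM(\lambda)$ embeds in $\bM_w$ uniquely up to a scalar, and so it is the socle.

If $W(\lambda)\lambda$ has no antidominant element, then $\lambda$ is dominant and $W(\lambda)$ is infinite. The Bruhat order on $W(\lambda)$ is directed and the double cosets are finite, so $D(\lambda)$ has no maximal element. Hence no $\bM_y$ is simple, and the socle is zero.\qed

\section{Proof of Theorem \ref{leading}}

We construct a linear form which reads off the coefficient in question. We then evaluate it on the corresponding singular vector for $\hg$.

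\subsection{}\label{form}
Let $\psi$ be the character of $\hn_-$ with $\psi(f_i)=1$ for $i\in I_1$ and $\psi|_\n=-\chi$. It is non-zero on every $f_i$, $i\in I$, and zero on all other root spaces. Extend it to an algebra map $U(\hn_-)\to\C$. Let $\varepsilon:\mathsf F\to\C$ be the coefficient of $\vac$ in the monomial basis. Define a linear form $\ell$ on $C(M(\lambda))$ by
$$\ell(\theta v_\lambda\otimes\zeta)=\psi(\theta)\varepsilon(\zeta),\qquad\theta\in U(\hn_-),\ \zeta\in\mathsf F.$$
Then $\ell\circ X=\psi(X)\ell$ for $X\in\hn_-$, and $\ell\circ A=0$ for every creation mode $A$.

\begin{lem}
We have $\ell\circ d=0$.
\end{lem}

\begin{proof}
The first sum in \eqref{diff} contributes the terms
$$\bigl(u_\alpha t^n+\delta_{n,-1}(f|u_\alpha)+\Phi_{\alpha,n}\bigr)\varphi^\alpha_{-n-1},\qquad\alpha\in S,\ n\in\Z.$$
If $\deg(u_\alpha t^n)>0$, the second factor is a creation mode. If the degree is zero, the first factor is $u+\chi(u)$ with $u\in\n$, and $\ell$ kills it. If the degree is negative, then the constant vanishes and $\Phi_{\alpha,n}$ is zero or a creation mode. In that case we also have $\psi(u_\alpha t^n)=0$, because the $a_i$ lie in $\g_{\le0}$.

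Finally, each cubic term contains a mode of negative degree or a mode of some $\varphi_\gamma$ of degree zero. These are creation modes.
\end{proof}

\subsection{}\label{whittaker}
Thus $\ell$ induces a linear form on $\bM(\lambda)$, which takes the value $1$ on $v=[v_\lambda\otimes\vac]$.

\begin{prop}
The form $\ell$ is a Whittaker functional on $\bM(\lambda)$.
\end{prop}

\begin{proof}
Let $\hgt$ be the linear function on the affine root lattice with $\hgt\beta_i=1$ for all $i$, and put $\mathsf h=\hgt\delta$. For $\alpha\in\Pi_\fl$ we have $\hgt(\delta-\alpha)=1$. So there is $q\in\z$ such that $\hgt\alpha=(\mathsf h-1)\alpha(x)+\alpha(q)$ for all $\alpha\in R$. For a homogeneous field $A$ of $\z$--weight $\nu$, put
$$\eta(A_n)=\mathsf h\,(n+1-\Delta(A))+\nu(q)+\Delta(A),$$
and extend $\eta$ additively to products of modes. The quantities $n+1-\Delta$ and $\nu$ are additive under products and brackets. Hence a commutator $[A_m,A'_n]$ involves only modes with $\eta\le\eta(A_m)+\eta(A'_n)-1$. Likewise, if $A$ is a normally ordered product containing $s$ derivatives, then the products in the expansion of $A_n$ have $\eta=\eta(A_n)-s$.

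Call a mode \emph{elementary} if it is $\Phi_{\alpha,n}$, or $\hat u_n$ with $u\in\g_{\le0}$ of $\h$--weight $\alpha\in R\cup\{0\}$. In both cases substitution gives
$$\eta=1+\hgt(\alpha+n\delta).$$
If the degree is non-negative, then $\alpha+n\delta$ is a positive root or zero, so $\eta\ge1$. If the degree is negative, then $\eta\le0$, with equality only for multiples of the modes $\hat f_i=(\hat a_i)_{n_i}$, $i\in I_1$. In negative degree we also have
$$\ell\circ\hat u_n=\psi(ut^n)\ell,\qquad\ell\circ\Phi_{\alpha,n}=0.$$
Indeed, each ghost term of $\hat u_n$ is then a product of two anticommuting modes, one of which has negative degree. In particular $\ell\circ A=0$ for every elementary mode $A$ with $\eta(A)<0$.

Let $X$ be a product of elementary modes. We claim that $\ell\circ X=0$ if $\eta(X)<0$. To see this, move a factor with $\eta<0$ to the left. The commutators which arise are shorter products with smaller $\eta$, so the claim follows by induction on the length. The same step now shows that if $\eta(X)=0$, then $\ell\circ X=0$ unless every factor is a multiple of some $\hat f_i$.

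Let $J^a_n$ have negative degree. The element $at^n\in\fu_-$ has height $\eta(J^a_n)-1$, so $\eta(J^a_n)\le0$. If equality holds, then $at^n$ is a combination of the $f_i$, $i\in I_1$. By the linear independence in Section \ref{simplemodes}, we then have $J^a_n=F_i$ for some $i$.

Expand $J^a_n-\hat a_n$ by (c). A product in this expansion can survive composition with $\ell$ only if $J^a_n=F_i$ and the product consists of at least two of the $\hat f_j$. The same linear independence rules this out. Hence $\ell\circ J^a_n=\ell\circ\hat a_n=\psi(at^n)\ell$, which is the assertion.
\end{proof}

\subsection{}\label{shapovalov}
The next lemma is Shapovalov's construction \cite{Sh72}. We include the proof in order to keep track of $\psi$.

\begin{lem}
Let $\beta$ be a positive real root with $\langle\lambda,\beta^\vee\rangle=m\in\N$. There is $\theta\in U(\hn_-)$ of weight $-m\beta$ such that $\hn_+\theta v_\lambda=0$ and $\psi(\theta)\ne0$.
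\end{lem}

\begin{proof}
We let the level vary, and write $v_\Lambda$ for the generator of the Verma module of highest weight $\Lambda-\rho$, where $\Lambda\in(\h\oplus\C K)^*$. By induction on $\hgt\beta$, we construct $\theta(\Lambda)$ as a polynomial function on the hyperplane $\langle\Lambda,\beta^\vee\rangle=m$, with $\psi(\theta(\Lambda))$ a non-zero constant. For $\beta=\beta_i$ take $f_i^m$.

Otherwise choose $i$ with $b=\langle\beta,\beta_i^\vee\rangle>0$. Put $\Lambda'=s_{\beta_i}\Lambda$ and $s=-\langle\Lambda,\beta_i^\vee\rangle$. Let $\theta'$ be the element already constructed for the root $s_{\beta_i}\beta$ and the weight $\Lambda'$. In the localization of $U(\hn_-)$ at $f_i$, set
$$\theta(\Lambda)=\sum_{j\ge0}\binom{s+mb}{j}(\operatorname{ad}f_i)^j(\theta')\,f_i^{mb-j}.$$
The sum is finite and polynomial in $\Lambda$, and $\psi(\theta(\Lambda))=\psi(\theta')\psi(f_i)^{mb}$.

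Suppose that $s\in\N$. Then $\theta(\Lambda)f_i^s=f_i^{s+mb}\theta'$, and $f_i^sv_{\Lambda'}$ generates a Verma module of highest weight $\Lambda-\rho$. The vector $\theta'v_{\Lambda'}$ is killed by $\hn_+$, and $\beta_i^\vee$ acts on it by $s+mb-1$. So $f_i^{s+mb}\theta'v_{\Lambda'}$ is killed by $\hn_+$. It lies in $U(\hn_-)f_i^sv_{\Lambda'}$, because $f_i$ is locally nilpotent on the quotient by this submodule. Hence $\theta(\Lambda)\in U(\hn_-)$ and $\hn_+\theta(\Lambda)v_\Lambda=0$.

Both conditions are Zariski closed. The points with $s\in\N$ are dense in the hyperplane, since $\beta^\vee$ and $\beta_i^\vee$ are linearly independent. So both conditions hold everywhere.
\end{proof}

\subsection{}\label{end}
We complete the proof of Theorem \ref{leading}. By Theorem \ref{compare}, a highest weight vector of $\bM(\lambda)$ has the form $w=[\theta v_\lambda\otimes\vac]$, where $\theta v_\lambda$ is the image of $v_\mu$ under a non-zero map $M(\mu)\to M(\lambda)$. By Proposition \ref{affine}(i) and (iii), $\theta$ is a non-zero multiple of a product of elements given by Lemma \ref{shapovalov}. Therefore
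\begin{equation}\label{nonzero}
\ell(w)=\psi(\theta)\ne0.
\end{equation}
By Proposition \ref{whittaker}, $\ell$ takes the value $1$ on the vectors $\prod F_i^{m_i}v$ and the value $0$ on all other basis vectors. So one of these vectors occurs in $w$. Since $w$ is homogeneous for the $\z$--weight and the energy, only one can occur.\qed

\section{Applications}

We prove the two parts of Proposition \ref{apps}.

\subsection{Composition factors}
The $\fl$--module $L(\mu)^+$ is the simple quotient of $M_\fl(\mu)$. By Proposition \ref{exact} and the proof of Lemma \ref{finite}, $\Sing H(L(\mu))$ is one-dimensional if $\mu$ is $\fl$--antidominant, and zero otherwise. In the second case $H(L(\mu))=0$ by Lemma \ref{sub}. In the first case $H(L(\mu))$ is a quotient of $\bM(\mu)$, and by Lemma \ref{sub} every non-zero submodule contains its generator. Hence $H(L(\mu))\cong\bL(\mu)$.

For each $c$, the $\fl$--module $M(\lambda)_{\le c}$ has finite length. So $M(\lambda)$ has a finite filtration whose quotients either are simple or have all their energies greater than $c$. Apply the exact functor $H$ to this filtration. The simple quotients are of the form $L(\mu')$ with $\mu'\in\lambda+Q$. Such a quotient goes to $\bL(\mu)$ exactly when $\mu'$ is the $\fl$--antidominant element of $W_0\mu\cap(\lambda+Q)$. Letting $c$ grow, we obtain the equality of multiplicities, and we see that $\bL(\mu)$ does not occur if this set is empty. The last statement of (i) now follows from Theorem \ref{compare} and Proposition \ref{affine}(i).\qed

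\subsection{Whittaker functionals}
Verma modules have a non-zero Whittaker functional by Proposition \ref{whittaker}. Conversely, suppose that $\bM(\lambda)/N$ has one. A Whittaker functional on $\bM(\lambda)$ is determined by its value on the generator. So the given functional pulls back to a non-zero multiple of $\ell$, and $\ell(N)=0$. If $N$ were non-zero, it would contain a highest weight vector by Lemma \ref{sub}. This contradicts \eqref{nonzero}.\qed

\begin{thebibliography}{KRW03}

\bibitem[Ar05]{Ar05}
T.~Arakawa, \emph{Representation theory of superconformal algebras and the Kac--Roan--Wakimoto conjecture}, Duke Math. J. \textbf{130} (2005), 435--478.

\bibitem[Ar07]{Ar07}
T.~Arakawa, \emph{Representation theory of $\mathcal W$--algebras}, Invent. Math. \textbf{169} (2007), 219--320.

\bibitem[Ba97]{Ba97}
E.~Backelin, \emph{Representation of the category $\mathcal O$ in Whittaker categories}, Internat. Math. Res. Notices (1997), no.~4, 153--172.

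\bibitem[BMP96]{BMP96}
P.~Bouwknegt, J.~McCarthy and K.~Pilch, \emph{The $\mathcal W_3$ algebra: modules, semi-infinite cohomology and BV algebras}, Lecture Notes in Physics Monographs, vol.~42, Springer, 1996.

\bibitem[BT94]{BT94}
J.~de Boer and T.~Tjin, \emph{The relation between quantum $W$ algebras and Lie algebras}, Comm. Math. Phys. \textbf{160} (1994), 317--332.

\bibitem[DD96]{DD96}
K.~de Vos and P.~van Driel, \emph{The Kazhdan--Lusztig conjecture for $\mathcal W$ algebras}, J. Math. Phys. \textbf{37} (1996), 3587--3610, arXiv:hep-th/9508020.

\bibitem[Dh21]{Dh21}
G.~Dhillon, \emph{Semi-infinite cohomology and the linkage principle for $\mathcal W$--algebras}, Adv. Math. \textbf{381} (2021), arXiv:1905.06477.

\bibitem[FF90]{FF90}
B.~Feigin and D.~Fuchs, \emph{Representations of the Virasoro algebra}, Representation of Lie groups and related topics, Gordon and Breach, 1990, pp.~465--554.

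\bibitem[FGP94]{FGP94}
P.~Furlan, A.~Ganchev and V.~Petkova, \emph{Singular vectors of $\mathcal W$ algebras via DS reduction of $A_2^{(1)}$}, Nuclear Phys. B \textbf{431} (1994), arXiv:hep-th/9403075.

\bibitem[Hu08]{Hu08}
J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math., vol.~94, Amer. Math. Soc., 2008.

\bibitem[KK79]{KK79}
V.~Kac and D.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979), 97--108.

\bibitem[KRW03]{KRW03}
V.~Kac, S.-S.~Roan and M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003), 307--342.

\bibitem[KW04]{KW04}
V.~Kac and M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004), 400--458, arXiv:math-ph/0304011.

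\bibitem[KT98]{KT98}
M.~Kashiwara and T.~Tanisaki, \emph{Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebras. III. Positive rational case}, Asian J. Math. \textbf{2} (1998), 779--832.

\bibitem[KT00]{KT00}
M.~Kashiwara and T.~Tanisaki, \emph{Characters of irreducible modules with non-critical highest weights over affine Lie algebras}, Representations and quantizations (Shanghai, 1998), China High. Educ. Press, 2000, pp.~275--296.

\bibitem[Ko78]{Ko78}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Lo08]{Lo08}
I.~Losev, \emph{On the structure of the category $\mathcal O$ for W--algebras}, arXiv:0812.1584.

\bibitem[Sh72]{Sh72}
N.~N.~Shapovalov, \emph{On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. \textbf{6} (1972), 307--312.

\bibitem[So90]{So90}
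W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem[So98]{So98}
W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory \textbf{2} (1998), 432--448.

\end{thebibliography}
\end{document}
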